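\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{mathptmx}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem*{theorema}{Theorem A}
\numberwithin{equation}{section}

\begin{document}
\title{Rigidity of $f$-extremal disks in the sphere\\ for nonnegative nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subset\s^2$ be a topological disk carrying a positive solution of $\Delta u+f(u)=0$ with zero Dirichlet data and constant Neumann data. We prove that $\Omega$ is a geodesic disk and $u$ is radial for every nonnegative locally Lipschitz $f$, and more generally whenever $f$ never passes from negative to positive values. Espinar and Mazet obtained this conclusion for $C^1$ functions with $f(t)>0$ and $f(t)\ge tf'(t)$, which excludes the Lane--Emden and Gelfand equations. By examples of Ruiz, Sicbaldi and Wu, the conclusion can fail when $f$ changes sign once, from negative to positive.

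The theorem extends to immersed disks, and to multiply connected domains when $f(u)\geq0$ and the outward derivative of $u$ is positive on all boundary curves but one. For the proof we uniformize the domain. The solution and the conformal factor then satisfy a cooperative system on the unit disk, to which we apply the reflections of the Poincar\'e metric.
\end{abstract}

\noindent{\bf MSC 2020:} 35N25; 35B06; 58J05.\\
{\bf Key Words:} Overdetermined problems; Moving planes; Riemann map; Liouville equation.

\section{Introduction}

In an overdetermined elliptic problem (OEP) one prescribes both the boundary values and the normal derivative of the solution, and asks which domains allow this. We are concerned with
\begin{equation}\label{eq:oep}
\begin{cases}
\Delta u+f(u)=0 &\text{ in }\Omega,\\
u>0 &\text{ in }\Omega,\\
u=0 &\text{ on }\partial\Omega,\\
\lan\nabla u,\vec\eta\ran=\alpha &\text{ on }\partial\Omega.
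\end{cases}
\end{equation}
Here $\Omega$ is a domain in a Riemannian manifold, $\vec\eta$ is its outward unit normal and $\alpha<0$ is a constant. When a solution exists, $\Omega$ is said to be \emph{$f$-extremal}.

Serrin \cite{Se} used Alexandrov's reflection method \cite{Al} to show that the bounded $f$-extremal domains of $\R^n$ are balls. Berestycki, Caffarelli and Nirenberg \cite{BCN} conjectured a classification of those with connected complement and a bounded solution; counterexamples were found in \cite{Sic} for $n\ge3$ and in \cite{RRS} for $n=2$. Espinar and Mazet \cite{EM} stated the following spherical version.

\begin{quote}
\textbf{BCN conjecture in $\s^2$:} \textit{For Lipschitz $f$, every $f$-extremal topological disk of $\s^2$ with $C^2$ boundary is a geodesic disk.}
\end{quote}

The difficulty on the sphere is that reflections in great circles may have no position to start from. Molzon \cite{Mo} and Kumaresan--Prajapat \cite{KP} applied them to domains contained in a hemisphere. More recently Espinar and Mar\'in \cite{EMa} applied them when a component of $\s^2\setminus\ov\Omega$ contains two antipodal points. For disks of arbitrary size and shape, the best result we know of is this one.

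\begin{quote}
\textbf{Theorem \cite{EM}.} \textit{The BCN conjecture in $\s^2$ holds if $f$ is $C^1$ and}
\begin{equation}\tag{$H$}\label{eq:H}
f(t)>0\quad\text{and}\quad f(t)\ge tf'(t)\qquad\text{for all }t>0.
\end{equation}
\end{quote}

Its proof is an index argument of Hopf type, modeled on the work of G\'alvez and Mira \cite{GM}. It compares $u$ with a \emph{family of candidate solutions}, which contains exactly one solution with given value and gradient at a given point. Condition \eqref{eq:H} makes the radial solutions into such a family. The same condition is used by Bisterzo and Sakaguchi \cite{BS} in their recent extension of the method to two-phase problems. It says that $f(t)/t$ is nonincreasing, so it rules out $f(t)=t^p$ with $p>1$ and $f(t)=\lambda e^t$. Some restriction on $f$ is necessary.

\begin{quote}
\textbf{Theorem \cite{RSW}.} \textit{For each $p>1$ there is $\eps>0$ such that the BCN conjecture in $\s^2$ fails for $f(t)=(t^p-t)/\eps$.}
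\end{quote}

This nonlinearity violates both inequalities in \eqref{eq:H}. We show that the failure is due to its sign, and that the second inequality in \eqref{eq:H} can be removed altogether (Corollary~\ref{cor:bcn}).

\begin{quote}
\textbf{Theorem.} \textit{The BCN conjecture in $\s^2$ holds for every locally Lipschitz $f\ge0$. More generally, it holds whenever there are no $0<s<t$ with $f(s)<0<f(t)$.}
\end{quote}

This cannot be obtained by constructing further candidate families, because there is no such family for $f(t)=t^3$ (Proposition~\ref{prop:nofamily}). We deduce it from Theorem~A below, which applies on any surface of constant curvature and so covers immersed disks. Theorem~A also allows holes in the domain, each with its own constant Dirichlet and Neumann data. On $\s^2$ it gives, for $f\geq0$ and with no restriction on the size of the domain, an analogue of the Euclidean theorems of Alessandrini \cite{Ale}, Reichel \cite{Re} and Sirakov \cite{Sir}.

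We now describe the argument for a disk $\Omega\subset\s^2$. Pull back $u$ and the metric by a Riemann map, to obtain a function $v$ and a metric $e^{2w}|dz|^2$ on the unit disk $D$. Then
$$
-\Delta v=f(v)e^{2w},\quad -\Delta w=e^{2w}\ \text{ in }D,\qquad
v=0,\quad |\alpha|e^{w}=|\nabla v|\ \text{ on }\partial D.
$$
The Neumann condition on $u$ has become a Dirichlet condition on $w$. If $f\ge0$ the system is cooperative: raising $w$ raises the source term of $v$, and raising $v$ raises the boundary values of $w$. The system is also invariant under the reflections of the Poincar\'e metric of $D$. Unlike the reflections of $\s^2$, these always have a starting position, close to $\partial D$.

Several ingredients are classical. The reflection scheme and the corner estimate come from \cite{Se,GNN}, and Troy \cite{Tr} extended the scheme to cooperative systems. Naito, Nishimoto and Suzuki \cite{NNS} used Poincar\'e reflections for scalar Dirichlet problems in a Euclidean disk. Our treatment of holes is inspired by \cite{Re,Sir}, and conformal maps are a standard tool for OEP with $f=0$ in the plane (see for instance \cite{HHP}). The step that we have not found elsewhere is to treat the conformal factor as a second unknown, coupled to $u$ through the overdetermined condition.

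Section~\ref{sec:param} derives the system on $D$. Section~\ref{sec:lemmas} contains two estimates, one to start the reflections and one for corners. Theorem~A, its applications and its proof are in Section~\ref{sec:main}.

\section{Conformal parametrizations}\label{sec:param}

We begin with the class of nonlinearities and domains.

\begin{defn}
A function $f:\R\to\R$ is \emph{admissible} if, on each bounded interval, it is H\"older continuous and $t\mapsto f(t)+Lt$ is nondecreasing for some $L\ge0$.
\end{defn}

Locally Lipschitz functions are admissible, and so is $\max(t,0)^p$ for every $p>0$.

Let $(M,g)$ be a smooth connected Riemannian surface of constant curvature $K$, not necessarily complete. A \emph{disk with $m\ge0$ holes} is a domain
$$
\Omega=\Sigma\setminus(G_1\cup\dots\cup G_m),
$$
where $\Sigma$ is the interior of a closed topological disk in $M$ and the $G_i\subset\Sigma$ are pairwise disjoint closed topological disks. We require the curves $\Gamma_0=\partial\Sigma$ and $\Gamma_i=\partial G_i$ to be of class $C^{1,\gamma}$ for some $\gamma\in(0,1)$. In this section $f$ is admissible and $u\in C^2(\Omega)\cap C^1(\ov\Omega)$ satisfies
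\begin{equation}\label{eq:holes}
\begin{cases}
\Delta u+f(u)=0,\quad f(u)\ge0 &\text{ in }\Omega,\\
u=a_i,\quad \lan\nabla u,\vec\eta\ran=\alpha_i &\text{ on }\Gamma_i,\quad 0\le i\le m,
\end{cases}
\end{equation}
where the $a_i$ and $\alpha_i$ are constants with
\begin{equation}\label{eq:signs}
\alpha_0<0\qquad\text{and}\qquad\alpha_i>0\ \text{ for }1\le i\le m.
\end{equation}

Subtracting a constant from $u$ and translating $f$, we assume $a_0=0$. The function $u$ is superharmonic and not constant, so it has no minimum in $\Omega$. By \eqref{eq:signs} it has none on $\Gamma_i$ for $i\ge1$. Hence $u>0$ on $\ov\Omega\setminus\Gamma_0$. We extend $u$ to $\ov\Sigma$ by setting $u=a_i$ on $G_i$.

By uniformization, a neighborhood of $\ov\Sigma$ can be identified with an open subset of $\C$ in such a way that $g=e^{2\sigma}|d\zeta|^2$, with $\sigma$ smooth. We will use the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{Po}: a conformal map from the unit disk $D$ onto a Jordan domain of class $C^{k,\gamma}$, $k\ge1$, extends to a $C^{k,\gamma}$ diffeomorphism between the closures. It gives a short proof of the following fact, which is of a well-known type \cite{KN}.

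\begin{lemma}\label{lem:reg}
For some $\gamma\in(0,1)$, the curves $\Gamma_i$ are of class $C^{2,\gamma}$ and $u\in C^{2,\gamma}(\ov\Omega)$.
\end{lemma}

\begin{proof}
Decrease $\gamma$ so that $f$ is $\gamma$-H\"older on the range of $u$. Interior regularity is standard. Let $\psi$ map $D$ conformally onto the component of $(\C\cup\{\infty\})\setminus\Gamma_i$ that contains $\Omega$. On a collar of $\partial D$ in $\ov D$, the map $\psi$ is a $C^{1,\gamma}$ diffeomorphism onto a neighborhood of $\Gamma_i$ in $\ov\Omega$. There $\tilde u=u\circ\psi$ satisfies
$$
\Delta\tilde u=-f(\tilde u)e^{2\sigma\circ\psi}|\psi'|^2\in C^{0,\gamma},
$$
and $\tilde u$ is constant on $\partial D$. By Schauder theory \cite{GT}, $\tilde u$ is $C^{2,\gamma}$ up to $\partial D$. The Neumann condition reads
$$
\log|\psi'|=\log|\nabla\tilde u|-\log|\alpha_i|-\sigma\circ\psi\quad\text{ on }\partial D.
$$
So the function $\log|\psi'|$, which is harmonic in the collar, has $C^{1,\gamma}$ boundary values and is $C^{1,\gamma}$ up to $\partial D$. Since $\psi''/\psi'=2\partial_z\log|\psi'|$, the map $\psi$ is $C^{2,\gamma}$ up to $\partial D$. Both assertions follow.
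\end{proof}

A \emph{parametrization} is a conformal diffeomorphism $\varphi:\ov D\to\ov\Sigma$. It is $C^{2,\gamma}$ by Lemma~\ref{lem:reg}. To $\varphi$ we attach functions $v,w$ and sets $H_i,O$ defined by
$$
v=u\circ\varphi,\qquad \varphi^*g=e^{2w}|dz|^2,\qquad H_i=\varphi^{-1}(G_i),\qquad O=\varphi^{-1}(\Omega).
$$
Then $w\in C^\infty(D)\cap C^1(\ov D)$. The function $v$ is Lipschitz on $\ov D$ and positive in $D$, and its restriction to $\ov O$ is $C^2$. On $\ov D$ all differential operators are Euclidean, and derivatives on $\partial H_i$ are taken from the side of $O$. If $\nu$ is the unit normal of $\partial H_i$ pointing into $O$, then
\begin{equation}\label{eq:system}
\begin{cases}
\Delta w+Ke^{2w}=0 &\text{ in }D,\\
\Delta v+f(v)e^{2w}=0 &\text{ in }O,\\
v=0,\quad \partial_rv=\alpha_0e^w &\text{ on }\partial D,\\
v=a_i,\quad \nabla v=-\alpha_ie^w\nu &\text{ on }\partial H_i,\quad 1\le i\le m.
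\end{cases}
\end{equation}
By the last line, each hole $H_i$ has an open neighborhood $N_i\subset D$ with
\begin{equation}\label{eq:N}
v<a_i\quad\text{ in }N_i\setminus H_i.
\end{equation}
In particular, $H_i$ is a connected component of $\{v\ge a_i\}$.

Near $\partial D$ it is convenient to replace $v$ by
$$
h=\log\frac{2v}{|\alpha_0|(1-|z|^2)}.
$$
For $r$ close to $1$ we have $v(re^{i\theta})=-(1-r)\int_0^1\partial_rv\big((1-s+sr)e^{i\theta}\big)\,ds$. Therefore $h$ extends to a Lipschitz function on $\ov D$ whose restriction to $\ov O$ is $C^1$, and
\begin{equation}\label{eq:hw}
h=w\quad\text{ on }\partial D.
\end{equation}

We will vary the parametrization by means of the one-parameter group
$$
T_t(z)=\frac{z-\tanh t}{1-z\tanh t},\qquad t\in\R.
$$
Set $\varphi_t=\varphi\circ T_t$, and give the subscript $t$ to every object attached to $\varphi_t$. Since $1-|T_t(z)|^2=|T_t'(z)|(1-|z|^2)$, we have
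\begin{equation}\label{eq:transf}
v_t=v\circ T_t,\qquad w_t=w\circ T_t+\log|T_t'|,\qquad h_t=h\circ T_t+\log|T_t'|.
\end{equation}

Write $z=x+iy$ and
$$
z^*=-\bar z,\qquad D_\pm=D\cap\{\pm x>0\},\qquad I=\ov D\cap\{x=0\}.
$$
For a function $F$ on $\ov D$ let $F^*(z)=F(z^*)$, and put
$$
V=v-v^*,\qquad W=w-w^*.
$$
Finally, let $X$ be the vector field $X(z)=1-z^2$. The substitution $z=\tanh\xi$ identifies $D$ with the strip $|\operatorname{Im}\xi|<\pi/4$. In the strip, $T_t$ is the translation by $-t$, the field $X$ is the horizontal unit field, and $z\mapsto z^*$ is still the reflection in the imaginary axis. So $T_t$ preserves $X$, the arcs $T_t(I\cap D)$ with $t>0$ foliate $D_-$, and each orbit of $X$ in $D$ is symmetric under $z\mapsto z^*$.

\begin{defn}
A parametrization $\varphi$ is \emph{ordered} if
\begin{itemize}
\item[(a)] $V\ge0$ and $W\ge0$ in $D_+$,
\item[(b)] $\partial_xw>0$ on $I$, and $\partial_xv>0$ on $I\cap D\cap\ov O$.
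\end{itemize}
\end{defn}

\section{Two estimates}\label{sec:lemmas}

\subsection{The starting position}

The first estimate uses only the regularity of $w$ and $h$ and the rule \eqref{eq:transf}.

\begin{lemma}\label{lem:start}
For any parametrization $\varphi$, the parametrization $\varphi_t$ is ordered for all large $t$.
\end{lemma}

\begin{proof}
Let $t>0$, $\tau=\tanh t$ and $z\in\ov D$ with $x\ge0$. Set
$$
d=|1-\tau z|,\qquad d_*=|1-\tau z^*|,\qquad \ell=\log(d_*/d).
$$
We have $d_*^2-d^2=4\tau x$ and $1-\tau\le d\le d_*\le1+\tau$. Hence
$$
2t\ge\ell\ge\frac12\Big(1-\frac{d^2}{d_*^2}\Big)\ge\frac{\tau x}2,\qquad \sinh\ell=\frac{2\tau x}{d\,d_*}.
$$
As $\sinh$ is convex on $[0,2t]$,
$$
|T_t(z)-T_t(z^*)|=\frac{2x(1-\tau^2)}{d\,d_*}=\frac{2\sinh\ell}{\sinh 2t}\le\frac\ell t.
$$
Moreover $\log|T_t'(z)|-\log|T_t'(z^*)|=2\ell$. Let $\Lambda>0$ be a Lipschitz constant for $w$ and $h$, and let $F$ be either of these functions. For $t\ge\Lambda$, \eqref{eq:transf} gives
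\begin{equation}\label{eq:start}
F_t(z)-F_t(z^*)\ge\Big(2-\frac\Lambda t\Big)\ell\ge\frac{\tau x}2.
\end{equation}
Since $h_t-h_t^*=\log(v_t/v_t^*)$ in $D$, this proves (a).

As $t\to+\infty$ the arc $T_t(I)$ shrinks to the point $-1$. So for large $t$ the holes of $\varphi_t$ do not meet $I$, and both $w_t$ and $h_t$ are $C^1$ near $I$. Letting $x\to0$ in \eqref{eq:start} gives $\partial_xF_t\ge\tau/4$ on $I$. On $I\cap D$ we have $\partial_xh_t=\partial_xv_t/v_t$, and (b) follows.
\end{proof}

\subsection{The corner estimate}

We need Serrin's corner lemma \cite{Se} in the following form. The proof uses his barrier.

\begin{lemma}\label{lem:corner}
Let $B$ be an open disk centered on $\{x=0\}$ and let $B_+=B\cap\{x>0\}$. Let $Z\in C^2(B_+)\cap C^1(\ov{B_+})$ be positive in $B_+$ and zero on $\{x=0\}$, with $\Delta Z\le CZ$ for a constant $C\ge0$. Then there is $\eps>0$ such that
$$
\partial_xZ\ge\eps\dist(\cdot,\partial B)\quad\text{ on }B\cap\{x=0\}.
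$$
\end{lemma}

\begin{proof}
Let $R$ be the radius of $B$ and $\rho$ the distance to its center. By Hopf's lemma $\partial_xZ>0$ on $B\cap\{x=0\}$, so $Z/x$ has a positive lower bound on $B_+\cap\{\rho\le R/2\}$. On $A=B_+\cap\{\rho>R/2\}$ the function $b=x(e^{-k\rho^2}-e^{-kR^2})$ satisfies
$$
\Delta b=(4k^2\rho^2-8k)\,xe^{-k\rho^2}\ge Cb
$$
if $k$ is large. For small $\eps'>0$ we have $Z\ge\eps'b$ on $\partial A$, and hence in $A$ by the maximum principle. Divide by $x$ and let $x\to0$.
\end{proof}

\section{Main Theorem and applications}\label{sec:main}

\begin{theorema}
Let $(M,g)$ be a Riemannian surface of constant curvature, let $\Omega=\Sigma\setminus(G_1\cup\dots\cup G_m)$ be a disk with $m\ge0$ holes in $M$, and let $f$ be admissible. Suppose that $u\in C^2(\Omega)\cap C^1(\ov\Omega)$ satisfies
$$
\begin{cases}
\Delta u+f(u)=0,\quad f(u)\ge0 &\text{ in }\Omega,\\
u=a_i,\quad \lan\nabla u,\vec\eta\ran=\alpha_i &\text{ on }\Gamma_i,\quad 0\le i\le m,
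\end{cases}
$$
with constants $a_i,\alpha_i$ such that $\alpha_0<0$ and $\alpha_i>0$ for $i\ge1$. Then there is a point $p\in\Sigma$ such that
\begin{enumerate}
\item $\Sigma$ is a geodesic disk centered at $p$;
\item either $m=0$, or $m=1$ and $G_1$ is a closed geodesic disk centered at $p$;
\item $u$ is a function of the distance to $p$, with negative radial derivative on $\ov\Omega\setminus\{p\}$.
\end{enumerate}
\end{theorema}

\subsection{Applications}

We start with the result stated in the Introduction.

\begin{corollary}[BCN conjecture in $\s^2$]\label{cor:bcn}
Let $f$ be admissible, and suppose that there are no $0<s<t$ with $f(s)<0<f(t)$. Let $\Omega\subset\s^2$ be a topological disk with $C^{1,\gamma}$ boundary on which \eqref{eq:oep} has a solution $u\in C^2(\Omega)\cap C^1(\ov\Omega)$. Then $\Omega$ is a geodesic disk and $u$ is a strictly decreasing function of the distance to its center.
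\end{corollary}

\begin{proof}
Let $c=\inf\{s>0\,|\,f(s)<0\}\in[0,+\infty]$. Then $f\ge0$ on $(0,c)$ and $f\le0$ on $(c,+\infty)$. On the open set $\{u>c\}$ the function $u$ is subharmonic, and it equals $c$ on the boundary of that set. So the set is empty. Thus $0<u\le c$ and $f(u)\ge0$ in $\Omega$, and Theorem~A applies with $m=0$.
\end{proof}

This contains the classification of \cite{EM} under \eqref{eq:H}, as well as the case $f(t)=t-t^3$ treated there. It also covers the following nonlinearities, none of which satisfies \eqref{eq:H}.

\begin{corollary}[Lane--Emden, Gelfand and plasma problems]
Let $p>1$ and $\lambda,c>0$. Suppose that, for $t\ge0$, $f(t)$ is one of
$$
t^p,\qquad \lambda t+t^p,\qquad \lambda e^t,\qquad \lambda\max(t-c,0).
$$
Then every $f$-extremal topological disk of $\s^2$ with $C^{1,\gamma}$ boundary is a geodesic disk.
\end{corollary}

Because Theorem~A is intrinsic, the disk need not be embedded.

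\begin{corollary}[Immersed disks]
Let $f$ be as in Corollary~\ref{cor:bcn} and let $\iota:\ov D\to\s^2$ be a smooth immersion. If \eqref{eq:oep} has a solution in $C^2(D)\cap C^1(\ov D)$ for the induced metric, then $\iota$ is an embedding onto a closed geodesic disk.
\end{corollary}

\begin{proof}
Extend $\iota$ to an immersion of a larger open disk $M$, and give $M$ the induced metric. As above $f(u)\ge0$. The proof of Theorem~A shows that the metric of $\ov D$ is rotationally symmetric about a point $p$. Having curvature $1$, it equals $d\rho^2+\sin^2\!\rho\,d\theta^2$ with $0\le\rho\le R$, and necessarily $R<\pi$. The local isometry $\iota$ takes these coordinates to polar coordinates about $\iota(p)$.
\end{proof}

Next we drop the assumption on the topology.

\begin{corollary}[Multiply connected domains]\label{cor:ring}
Let $f$ be admissible and let $\Omega\subsetneq\s^2$ be a domain with $C^{1,\gamma}$ boundary. Let $u\in C^2(\Omega)\cap C^1(\ov\Omega)$ solve $\Delta u+f(u)=0$. Suppose that on each component of $\partial\Omega$ the function $u$ is constant and $\lan\nabla u,\vec\eta\ran$ is a nonzero constant. Assume one of the following:
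\begin{itemize}
\item[(i)] $f(u)\ge0$, and exactly one of the Neumann constants is negative;
\item[(ii)] $f(u)\le0$, and exactly one of the Neumann constants is positive.
\end{itemize}
Then $\Omega$ is a geodesic disk or the region between two parallel circles, and $u$ is rotationally symmetric.
\end{corollary}

\begin{proof}
In case (i), let $\Gamma_0$ be the curve with negative Neumann constant, and apply Theorem~A to the component $\Sigma$ of $\s^2\setminus\Gamma_0$ that contains $\Omega$. In case (ii), apply (i) to $-u$ and the admissible function $t\mapsto-f(-t)$.
\end{proof}

Hamel and Nadirashvili \cite{HN} proved circular symmetry for planar steady Euler flows in free boundary annuli without stagnation points. Their reduction to a semilinear equation now gives a spherical version for vorticity of one sign.

\begin{corollary}[Steady Euler flows]
Let $\Omega\subset\s^2$ be a smooth annulus. Let $Y\in C^2(\ov\Omega)$ be a steady incompressible Euler flow that vanishes nowhere in $\ov\Omega$, is tangent to $\partial\Omega$, and has constant speed on each boundary curve. If its vorticity does not change sign, then $\Omega$ is bounded by two parallel circles and $Y$ is a zonal flow about their axis.
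\end{corollary}

\begin{proof}
Since $Y$ is divergence free and tangent to $\partial\Omega$, it has a stream function $u\in C^3(\ov\Omega)$, which is constant on each boundary curve and has no critical points. So $u$ takes its minimum on one boundary curve and its maximum on the other, the two Neumann constants have opposite signs, and each level set is a single closed curve. The vorticity $\pm\Delta u$ is constant along streamlines. Hence $\Delta u=-f(u)$ with $f$ of class $C^1$ on the range of $u$. Extend $f$ to a Lipschitz function on $\R$ and apply Corollary~\ref{cor:ring}.
\end{proof}

\begin{remark}
Neither sign condition in Theorem~A can be omitted. The disks of \cite{RSW} satisfy every hypothesis except $f(u)\ge0$. Fall, Minlend and Weth \cite{FMW} constructed annuli in $\s^2$ that are $f$-extremal for $f\equiv1$ and are not rotationally symmetric. They satisfy every hypothesis except $\alpha_1>0$. We do not claim that every $f$ excluded by Corollary~\ref{cor:bcn} admits a counterexample.
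\end{remark}

Finally, we show that Corollary~\ref{cor:bcn} holds in cases where candidate families do not exist. We use two facts from \cite{EM}. First, two members of a family of candidate solutions coincide if they have the same value and gradient at a point of the closures of their domains \cite[Definition 2.2(d)]{EM}. Second, if such a family exists, it contains every $C^3$ solution of \eqref{eq:oep} on a $C^2$ topological disk \cite[Theorem 4.1]{EM}.

\begin{proposition}\label{prop:nofamily}
For $f(t)=t^3$ there is no family of candidate solutions on $\s^2$.
\end{proposition}

\begin{proof}
For $a>0$ let $U_a$ be the even solution of $U''+(\cot\rho)U'+U^3=0$ with $U(0)=a$. By \cite[Section 3.2]{EM} it has a first zero $r_a\in(0,\pi)$, and
$$
\beta(a)=-U_a'(r_a)=\frac1{\sin r_a}\int_0^{r_a}U_a^3\sin\rho\,d\rho
$$
is continuous in $a$. We check that $\beta\to+\infty$ at both ends of $(0,+\infty)$.

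On $[0,r_a]$ we have $0\le-U_a'\le a^3\tan(\rho/2)$, so $U_a\ge a+2a^3\log\cos(\rho/2)$. At $\rho=r_a$ this gives $\cos(r_a/2)\le e^{-1/(2a^2)}$. For small $a$ it follows that $r_a>\pi/2$ and that $U_a\ge a/2$ on $[0,\pi/2]$. Hence $\beta(a)\ge a^3e^{1/(2a^2)}/16$, which tends to $+\infty$ as $a\to0$.

As $a\to+\infty$, the functions $s\mapsto U_a(s/a)/a$ converge in $C^1_{\rm loc}$ to the even solution of $(sZ')'+sZ^3=0$ with $Z(0)=1$. For $s>0$, and as long as $Z$ stays positive, $sZ'$ is negative and decreasing. So $Z$ has a first zero $s_0>0$, and $Z'(s_0)<0$. Therefore $\beta(a)\sim a^2|Z'(s_0)|$.

Consequently $\beta(a)=\beta(a')$ for some $a\ne a'$. Place the two corresponding geodesic disks so that they share a boundary point and the outward normal there. The two radial solutions have the same value and gradient at that point, but different maxima. By the two facts above, no candidate family exists.
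\end{proof}

\subsection{Proof of Theorem A}

We keep the notation of Section~\ref{sec:param}. In Claims~\ref{cl:weak}--\ref{cl:open}, $\varphi$ is a parametrization such that
\begin{equation}\label{eq:standing}
\varphi_t\text{ is ordered for every }t>0.
\end{equation}
We will prove that either $W\equiv0$ or $\varphi_t$ is also ordered for all $t$ near $0$. When $m=0$ we have $O=D$, and every statement about holes can be skipped.

\begin{claim}\label{cl:weak}
The following properties hold.
\begin{itemize}
\item[(i)] $V\ge0$ and $W\ge0$ in $D_+$.
\item[(ii)] $\lan\nabla v,X\ran>0$ on $\ov O\cap D_-$.
\item[(iii)] If $z\in D_+$ and $z^*\in H_i$, then $z\in H_i$.
\item[(iv)] $v\le a_i$ on the open set $(N_i\cap D_+)^*$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:weak}]
Letting $t\to0^+$ in \eqref{eq:standing} gives (i), and (iv) follows from (i) and \eqref{eq:N}.

Every point of $\ov O\cap D_-$ has the form $T_t(iy)$ with $t>0$ and $iy\in I\cap D\cap\ov{O_t}$. Since $T_t$ preserves $X$, the value of $\lan\nabla v,X\ran$ at that point is $(1+y^2)\,\partial_xv_t(iy)>0$. This is (ii).

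For (iii), follow the orbit of $X$ from $z^*$ to $z$, and let $q$ be the point where it crosses $I$. By (ii) and \eqref{eq:system}, $X$ points strictly into $H_i$ along $\partial H_i\cap D_-$. So the arc from $z^*$ to $q$ stays in $H_i$. Its mirror image is the arc from $q$ to $z$, on which $v\ge a_i$ by (i). As $H_i$ is a component of $\{v\ge a_i\}$, this second arc lies in $H_i$ too.
\end{proof}

Let $E=O\cap D_+$. By (iii) we have $E^*\subset O$, so both $v$ and $v^*$ satisfy an equation in $E$. Subtracting the two equations gives
$$
-\Delta V=f(v)\big(e^{2w}-e^{2w^*}\big)+\big(f(v)-f(v^*)\big)e^{2w^*}.
$$
Since $f$ is admissible and $V\ge0$, we have $f(v)-f(v^*)\ge-LV$. With $C=L\max e^{2w}$ we obtain
\begin{equation}\label{eq:V}
-\Delta V+CV\ge f(v)\big(e^{2w}-e^{2w^*}\big)\ge0\quad\text{ in }E.
\end{equation}
This is the essential use of the hypothesis $f(u)\ge0$.

\begin{claim}\label{cl:strict}
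If $W\not\equiv0$, then $W>0$ on $\ov D\cap\{x>0\}$ and $h>h^*$ on $\ov O\cap\{x>0\}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:strict}]
By the first line of \eqref{eq:system},
\begin{equation}\label{eq:W}
\Delta W+cW=0\quad\text{ in }D_+,\qquad c=2K\int_0^1e^{2w^*+2sW}ds.
\end{equation}
The coefficient $c$ is bounded and $W\ge0$. The strong maximum principle gives $W>0$ in $D_+$, whatever the sign of $K$.

Next we show that $V>0$ on $\partial H_i\cap D_+$. Suppose that $V(z)=0$ at a point $z$ of this set. By Claim~\ref{cl:weak}(iv), $z^*$ is a local maximum point of $v$. So $z^*\notin O$ by (ii), and then $z^*\in H_i$ by (iii), because the holes are disjoint. Let $\nu=\nu(z)$. For small $s>0$ the point $z+s\nu$ lies in $E$, and its mirror image lies in $O$. Hence $z^*\in\partial H_i$, and
$$
\partial_\nu V(z)=-\alpha_ie^{w(z)}-\lan\nabla v(z^*),\nu^*\ran\le-\alpha_i\big(e^{w(z)}-e^{w(z^*)}\big)<0.
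$$
This contradicts $V\ge0$.

Now suppose that $V$ vanishes at a point of $E$. By \eqref{eq:V} it vanishes on a whole component $E'$ of $E$. By the previous paragraph $E'$ has no boundary point in $D_+$, so $E'=D_+$. Then no hole meets $D_+$, and by (iii) none meets $D_-$; thus $m=0$. Since $V\equiv0$ and $W>0$, \eqref{eq:V} forces $f(v)=0$ in $D_+$, and hence in $D$ by symmetry. So $v$ is harmonic in $D$ and zero on $\partial D$, which contradicts $v>0$. We have proved that $V>0$ on $\ov O\cap D_+$, or equivalently that $h>h^*$ there.

It remains to consider the arc $\partial D\cap\{x>0\}$, where $V=0$. There Hopf's lemma and \eqref{eq:system} give
$$
0>\partial_rV=\alpha_0\big(e^w-e^{w^*}\big).
$$
So $W>0$ on this arc, and $h-h^*=W$ there by \eqref{eq:hw}.
\end{proof}

\begin{claim}\label{cl:mirror}
If $W\not\equiv0$, then $\partial_xw>0$ on $I$ and $\partial_xh>0$ on $I\cap\ov O$.
\end{claim}

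\begin{proof}[Proof of Claim~\ref{cl:mirror}]
Recall that $\partial_xh=\partial_xv/v$ on $I\cap D\cap\ov O$. By Claim~\ref{cl:strict} we may apply Hopf's lemma to \eqref{eq:W} and \eqref{eq:V}. This gives $2\partial_xw=\partial_xW>0$ on $I\cap D$ and $2\partial_xv=\partial_xV>0$ on $I\cap O$. Two kinds of points $q\in I$ remain.

Let $q=\pm i$, and choose an open disk $B\subset O$ tangent to $\partial D$ at $q$. By Lemma~\ref{lem:corner} applied to $V$, we have $2\partial_xv(z)\ge\eps|z-q|$ for $z\in I$ near $q$. Since $v$ is Lipschitz and $v(q)=0$, the quotient $\partial_xv/v$ stays above a positive constant as $z\to q$ along $I$. Hence $\partial_xh(q)>0$. The direction $\partial_x$ is tangent to $\partial D$ at $q$, so \eqref{eq:hw} gives $\partial_xw(q)=\partial_xh(q)>0$.

Let $q\in I\cap\partial H_j$ for some $j\geq1$, and write $\nu(q)=(\nu_1,\nu_2)$. By \eqref{eq:system} we must show that $\nu_1<0$. If $\nu_1>0$, then $q+s\in O$ and $q-s\in H_j$ for small $s>0$, contrary to Claim~\ref{cl:weak}(iii). Suppose that $\nu_1=0$, so that $\partial_xv(q)=0$. As $\partial H_j$ is $C^2$, there is an open disk $B\subset O$ tangent to it at $q$, and $B$ is centered on $I$. Lemma~\ref{lem:corner} then yields
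$$
\partial_\nu\partial_xv(q)>0.
$$
On the other hand, $\partial_x$ is tangent to $\partial H_j$ at $q$. Differentiating $|\nabla v|^2=\alpha_j^2e^{2w}$ along $\partial H_j$, we get at $q$
$$
-\alpha_je^w\,\partial_\nu\partial_xv=\lan\nabla v,\nabla\partial_xv\ran=\alpha_j^2e^{2w}\partial_xw>0.
$$
The two inequalities are incompatible because $\alpha_j>0$. Hence $\nu_1<0$.
\end{proof}

\begin{claim}\label{cl:open}
If $W\not\equiv0$, then $\varphi_t$ is ordered for all $t$ in a neighborhood of $0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:open}]
As $t\to0$ we have $w_t\to w$ in $C^1(\ov D)$. The continuous function
$$
(x,y)\longmapsto\int_{-1}^1(\partial_xw_t)(sx,y)\,ds
$$
equals $W_t/x$ for $x\ne0$ and $2\partial_xw_t$ on $I$. For $t=0$ it is positive on $\ov D$, by Claims~\ref{cl:strict} and~\ref{cl:mirror}. It therefore stays positive for small $|t|$, which proves the conditions on $w_t$.

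We turn to $v_t$. Fix $r_0<1$ such that the holes lie in $\{|z|<r_0\}$. By Claim~\ref{cl:mirror} there is $\delta>0$ such that the sets
$$
Q=\{|x|\le\delta,\ |y|\le r_0\},\qquad Q'=\ov D\cap\{|x|\le\delta,\ |y|\ge r_0\}
$$
satisfy $Q\subset D$, $\partial_xv>0$ on $Q\cap\ov O$, and $\partial_xh>0$ on $Q'$. As $t\to0$, $h_t$ converges to $h$ uniformly on $\ov D$ and in $C^1$ on $\{r_0\le|z|\le1\}$. Moreover, if $t_k\to0$ and $z_k\in\ov{O_{t_k}}$ converges to $z$, then $z\in\ov O$ and $\nabla v_{t_k}(z_k)\to\nabla v(z)$. By compactness and Claim~\ref{cl:strict}, for small $|t|$ we have
\begin{equation}\label{eq:three}
\begin{gathered}
\partial_xv_t>0\ \text{ on }Q\cap\ov{O_t},\qquad \partial_xh_t>0\ \text{ on }Q',\\
h_t>h_t^*\ \text{ on }\ov{O_t}\cap\{x\ge\delta\}.
\end{gathered}
\end{equation}

The first two inequalities give $\partial_xv_t>0$ on $I\cap D\cap\ov{O_t}$. On a horizontal segment of $Q$ the function $v_t$ is Lipschitz. Its derivative is positive in $O_t$, and vanishes almost everywhere on the rest of the segment, where $v_t$ takes finitely many values. So $v_t$ is nondecreasing along these segments, and $h_t$ is increasing along the horizontal segments of $Q'$. Hence $V_t\ge0$ on $D_+\cap\{x\le\delta\}$. The third inequality in \eqref{eq:three} gives $V_t>0$ on $O_t\cap\{x\ge\delta\}$.

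Finally, let $z$ satisfy $x\ge\delta$ and $T_t(z)\in H_i$. As $t\to0$, the distance from $T_t(z^*)$ to the compact set $(H_i\cap\{x\ge\delta/2\})^*$ tends to $0$, uniformly in such $z$. That compact set lies in the open set $(N_i\cap D_+)^*$. So for small $|t|$, Claim~\ref{cl:weak}(iv) gives $v_t(z^*)\le a_i=v_t(z)$. Thus $V_t\ge0$ in all of $D_+$.
\end{proof}

We no longer assume \eqref{eq:standing}. To locate the center of symmetry, consider
$$
P=w+\log(1-|z|^2).
$$
This function tends to $-\infty$ at $\partial D$, so it attains its maximum in $D$. If $\varphi$ is replaced by $\varphi\circ T$, where $T$ is a conformal automorphism of $D$, then $P$ is replaced by $P\circ T$. We may therefore choose $\varphi$ so that $P$ attains its maximum at $0$. Call such a parametrization \emph{centered}. A centered parametrization has $\nabla w(0)=0$, so it is not ordered.

\begin{claim}\label{cl:center}
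Every centered parametrization $\varphi$ satisfies \eqref{eq:standing}.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:center}]
Let
$$
t_0=\inf\{t\in\R\,|\,\varphi_s\text{ is ordered for all }s\ge t\}.
$$
We have $t_0<+\infty$ by Lemma~\ref{lem:start}, and $t_0\ge0$ because $\varphi$ is not ordered. The parametrization $\varphi_{t_0}$ satisfies \eqref{eq:standing}. By Claim~\ref{cl:open} and the definition of $t_0$, we must have $W_{t_0}\equiv0$. So $P_{t_0}=P\circ T_{t_0}$ is symmetric about $I$. It attains its maximum at $\tanh t_0$, and hence also at $-\tanh t_0=T_{t_0}(0)$. This means that $\varphi_{2t_0}$ is centered, so it is not ordered. Therefore $2t_0\le t_0$, that is, $t_0=0$.
\end{proof}

We can now finish the proof of Theorem~A. Fix a centered $\varphi$. For every $\theta$ the parametrization $z\mapsto\varphi(e^{i\theta}z)$ is centered as well. By Claims~\ref{cl:center} and~\ref{cl:weak}(i), on every half-disk bounded by a diameter, $v$ and $w$ are greater than or equal to their reflections in that diameter. Applying this to opposite half-disks shows that $v$ and $w$ are symmetric about every diameter. So both are radial.

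Each hole $H_i$ is a connected component of the rotation invariant set $\{v\ge a_i\}$, and so it is rotation invariant. Being a closed topological disk, it is a round disk centered at $0$. Since the holes are disjoint, $m\le1$.

Let $p=\varphi(0)$. As $w$ is radial, the distance from $p$ to $\varphi(z)$ within $\ov\Sigma$ is $\rho(|z|)=\int_0^{|z|}e^{w(r)}dr$. A path in $M$ that starts at $p$ and leaves $\Sigma$ has length at least $\rho(1)$. So $\rho(|z|)$ is also the distance in $M$, and $\Sigma$ is the geodesic disk of center $p$ and radius $\rho(1)$. This proves items 1 and 2, and shows that $u$ depends only on the distance to $p$. Claim~\ref{cl:weak}(ii), read along the negative real axis, gives $\partial_rv<0$ on $(\ov O\cap D)\setminus\{0\}$. On $\partial D$ the same inequality holds because $\alpha_0<0$. This proves item 3 and completes the proof of Theorem~A.\qed

\end{document}
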